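\documentclass[a4paper,reqno,10pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R^N}
\newcommand{\Sph}{S^{N-1}}
\newcommand{\e}{\varepsilon}
\newcommand{\n}{\nabla}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Radial symmetry without energy assumptions]{Radial symmetry and symmetry breaking for the critical $p$-Laplace equation with Hardy potential, without energy assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider positive solutions of
$$-\Delta_p u-\frac{\gamma}{|x|^p}u^{p-1}=u^{p^*-1}\qquad\text{in }\R\setminus\{0\},$$
where $1<p<N$ and $p^*=\frac{Np}{N-p}$, with no condition at the origin or at infinity. For $\gamma>0$ we prove that every solution is radial and strictly decreasing, which yields the complete list of solutions. The range is sharp: for every $\gamma<0$ there is a nonradial solution.
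\end{abstract}

\section{Introduction and statement of the main results}

This paper concerns the problem
\begin{equation}\label{pb}
\left\{\begin{aligned}
&-\Delta_p u-\frac{\gamma}{|x|^p}u^{p-1}=u^{p^*-1}\qquad&\text{in }\R\setminus\{0\},\\
&u>0&\text{in }\R\setminus\{0\},\\
&u\in W^{1,p}_{loc}(\R\setminus\{0\}),
\end{aligned}\right.
\end{equation}
where $1<p<N$, $\gamma\in\mathbb R$ and $p^*=\frac{Np}{N-p}$. The equation is understood weakly, with test functions supported away from the origin. We write
$$a:=\frac{N-p}{p},\qquad m:=\frac{N-p}{p-1},\qquad \gamma_p:=a^p,$$
so that $\gamma_p$ is the optimal Hardy constant. Since $u^{p^*-p}$ is locally in $L^{N/p}$, the Brezis--Kato iteration shows that solutions are locally bounded (see e.g.\ \cite[Section 2.2]{Z}). They are therefore of class $C^{1,\alpha}_{loc}(\R\setminus\{0\})$ by \cite{Di,To}. Our aim is to determine the values of $\gamma$ for which all solutions of \eqref{pb} are radial.

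\medskip
We first recall the case $\gamma=0$. The equation then has the entire solutions
\begin{equation}\label{bubble}
\mu^{-a}U\Big(\frac{x-x_0}{\mu}\Big),\qquad U(x):=\Big(1+\Big|\frac xb\Big|^{p'}\Big)^{-a},\qquad p':=\frac p{p-1},\quad b:=N^{1/p}m^{1/p'},
\end{equation}
with $\mu>0$ and $x_0\in\R$. For $p=2$, Caffarelli, Gidas and Spruck \cite{CGS} proved that there are no other positive entire solutions, and that solutions singular at the origin are radial. For $p\ne2$, entire solutions were classified in the energy space $\mathcal D^{1,p}(\R)$ in \cite{DMMS,V,S}. The energy assumption was removed under various restrictions in \cite{CMR,Ou,CG}, and in full generality by Zhang \cite{Z}. Yang \cite{Y} then proved that solutions singular at the origin are radial.

\medskip
Next let $p=2$ and $\gamma\neq0$. Terracini \cite{Te} classified the finite energy solutions for $0<\gamma<\gamma_2$, and found nonradial ones for $\gamma$ sufficiently negative (see also \cite{DGG}). V\'eron asked whether all solutions of \eqref{pb} are radial. Jin, Li and Xu \cite{JLX} showed by moving spheres that this is true for $\gamma>0$, and showed that it is false for $\gamma<-\frac{N-2}4$. Musso and Wei \cite{MW} constructed nonradial solutions for every $\gamma<0$ when $N\ge5$.

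\medskip
When $p\ne2$ and $\gamma\ne0$ there is no Kelvin transform, and less is known. For $0<\gamma<\gamma_p$, Abdellaoui, Felli and Peral \cite{AFP} showed that \eqref{pb} has a radial solution $u_0\in\mathcal D^{1,p}(\R)$, unique up to scaling. Oliva, Sciunzi and Vaira \cite{OSV} proved that every solution in $\mathcal D^{1,p}(\R)$ is radial, and Cao, Dai and Li \cite{CDL} extended this to Hardy--Sobolev weights. Both papers move planes by means of sharp decay estimates such as those of \cite{X}. These estimates require finite energy, and they are false for general solutions. The radial solutions of infinite energy are described by Le \cite{Le}.

\medskip
Our first result removes the energy assumption from the theorem of \cite{OSV}.

\begin{theorem}\label{main}
Let $1<p<N$ and $\gamma>0$, and let $u$ be a solution of \eqref{pb}. Then $u$ is radial about the origin and $u'(r)<0$ for all $r>0$. Moreover $\gamma<\gamma_p$, and exactly one of the following holds:
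\begin{itemize}
\item[(i)] $u(x)=\delta^{-a}u_0(x/\delta)$ for some $\delta>0$;
\item[(ii)] $u(x)=(\gamma_p-\gamma)^{a/p}|x|^{-a}$;
\item[(iii)] $u(x)=|x|^{-a}w(\log|x|)$, where $w$ is positive, periodic and nonconstant. Up to scaling these solutions form a one-parameter family.
\end{itemize}
In particular, every solution in $W^{1,p}_{loc}(\R)$ has finite energy and is of type {\rm(i)}.
\end{theorem}

The second result shows that the sign condition on $\gamma$ cannot be relaxed at all.

\begin{theorem}\label{break}
Let $1<p<N$ and $\gamma<0$. Then \eqref{pb} has a nonradial solution satisfying $c|x|^{-a}\le u(x)\le C|x|^{-a}$.
\end{theorem}

Thus, for $\gamma\neq0$, all solutions of \eqref{pb} are radial if and only if $\gamma>0$. For $p=2$, Theorem \ref{break} includes the range $N\in\{3,4\}$, $-\frac{N-2}4\le\gamma<0$, which is not covered by \cite{JLX,MW}. Its solutions have infinite energy, and we make no claim about symmetry within $\mathcal D^{1,p}(\R)$ when $\gamma<0$. The symmetry statement of Theorem \ref{main} extends to Hardy--Sobolev weights and subcritical powers, see Remark \ref{HS}.

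\medskip
The proof of Theorem \ref{main} has two parts. The first is the bound $u\le C|x|^{-a}$. It is obtained by a blow-up analysis in the style of Schoen (see \cite{LZ}), and it relies on the Liouville theorem of \cite{Z}. The idea of comparing $u$ with a bubble up to a first contact radius, and then applying the Pohozaev identity at a pole, is used for $\gamma=0$ in \cite{Z,Y}. Here the potential survives in the limit equation, and we have to exploit its sign.

The second part is a rearrangement argument. It descends from Brock's continuous Steiner symmetrization \cite{Br}, which is applied with logarithmic cutoffs in \cite{Y}. We use a variant in which intervals move with unit speed, as in \cite{CHVY}, and stop before they are centred. This variant does not move the singularity, and its error at infinity is smaller than the energy by one power of $|x|$. For this reason neither a lower bound nor an asymptotic expansion of $u$ is needed.

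For $\gamma$ close to $0$, the solutions of Theorem \ref{break} bifurcate from a periodic radial solution and spiral around the origin. The bifurcation parameter is the angle of rotation per period.

\subsection{Notations}
$B_r(x)$ is the open ball with centre $x$ and radius $r$, and $B_r=B_r(0)$. Constants $c,C>0$ may vary from one occurrence to the next. We set $\Gamma(x):=|x|^{-m}$, which is $p$-harmonic in $\R\setminus\{0\}$. We often use the identities
$$ap^*=N,\quad a(p^*-p)=p,\quad m=ap',\quad (m+1)(p-1)=N-1,\quad m(p^*-1)=N+p',\quad N-mp=p-m.$$

\section{Preliminaries and known technical results}

Besides the weak comparison principle for $\Delta_p$ on bounded domains, we use the following three theorems.

\begin{theorem}[Corollary 1.4 of \cite{Z}]\label{liou}
Let $1<p<N$. Every positive weak solution $v\in W^{1,p}_{loc}(\R)$ of $-\Delta_pv=v^{p^*-1}$ in $\R$ has the form \eqref{bubble}.
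\end{theorem}

For $p>\frac{N+1}3$ this was proved earlier by Ou \cite{Ou}.

\begin{theorem}[\cite{Tr,Di,To}]\label{harn}
Let $v\ge0$ solve $-\Delta_pv=c(x)v^{p-1}$ in $B_2$, with $|c|\le K$. Then $\sup_{B_1}v\le C\inf_{B_1}v$ and $\|v\|_{C^{1,\alpha}(B_1)}\le Cv(0)$, where $C$ and $\alpha\in(0,1)$ depend only on $N,p,K$.
\end{theorem}

\begin{theorem}[Theorem 1.4 of \cite{D}]\label{scp}
Let $\Omega$ be a domain, and let $v,\tilde v\in C^1(\Omega)$ satisfy $v\le\tilde v$ and $-\Delta_pv\le-\Delta_p\tilde v$. If $\n v$ does not vanish in $\Omega$, then either $v\equiv\tilde v$ or $v<\tilde v$ in $\Omega$.
\end{theorem}

We also need the Pohozaev identity, which holds for $C^1$ solutions by \cite{DMS}. Set
$$\mathcal P(v,V,r):=\int_{\partial B_r}\Big[|\n v|^{p-2}\partial_\nu v\,(r\partial_\nu v+av)-\frac rp|\n v|^p+\frac rpVv^p\Big].$$
If $V\in C^1(B_1)$ and $0<v\in C^1(B_1)$ solves $-\Delta_pv=Vv^{p-1}+\e v^{p^*-1}$, then for $0<r<1$
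\begin{equation}\label{poho}
\mathcal P(v,V,r)+\frac{\e r}{p^*}\int_{\partial B_r}v^{p^*}=\int_{B_r}\Big(V+\frac1p\,y\cdot\n V\Big)v^p\,dy.
\end{equation}

Finally we recall the phase plane of radial solutions (compare \cite{AFP,Le}). For $u(x)=|x|^{-a}w(t)$ with $t=\log|x|$, put
$$y:=aw-\dot w=-|x|^{a+1}u',\qquad z:=|y|^{p-2}y,\qquad F(w):=\frac\gamma pw^p+\frac{w^{p^*}}{p^*}.$$
Then \eqref{pb} becomes the Hamiltonian system
\begin{equation}\label{ham}
\dot w=-H_z,\qquad \dot z=H_w=F'(w)-az,\qquad H(w,z):=\frac{|z|^{p'}}{p'}-awz+F(w).
\end{equation}
The function $H$ is coercive on $\{w\ge0\}$ and strictly convex in $z$, and
$$H(w,z)\ge\Psi(w):=\frac{w^{p^*}}{p^*}-\frac{\gamma_p-\gamma}{p}w^p,$$
with equality exactly when $z=(aw)^{p-1}$, that is, when $\dot w=0$.

If $\gamma\ge\gamma_p$, then $H$ has no critical point with $w>0$. If $\gamma<\gamma_p$ it has exactly one. This point is a nondegenerate minimum, with $w=w_0:=(\gamma_p-\gamma)^{a/p}$ and value $E_0:=\Psi(w_0)<0$. For $E_0<E<0$ the set $\{H=E,\,w>0\}$ is a closed $C^1$ curve, which is a periodic orbit. Its period $T(E)=\oint|\n H|^{-1}$ is continuous in $E$, and has a limit $T(E_0)\in(0,\infty)$ as $E\downarrow E_0$.

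\section{Asymptotic estimates}

In this section $\gamma>0$ and $u$ is a solution of \eqref{pb}. The goal is the upper bound of Theorem \ref{upper}. We begin with two lower bounds.

\begin{lemma}\label{lower}
We have $u(x)\to\infty$ as $x\to0$. Moreover, if $0<r<|x_0|$, then
\begin{equation}\label{ext}
u(x)\ge\Big(\frac r{|x-x_0|}\Big)^m\min_{\partial B_r(x_0)}u\qquad\text{for }|x-x_0|\ge r,\ x\neq0.
\end{equation}
\end{lemma}

\begin{proof}
Let $M(r):=\min_{\partial B_r}u$. Comparing $u$ with $M(r)-\e\Gamma$ and letting $\e\to0$, we get $u\ge M(r)$ in $B_r\setminus\{0\}$. Hence, if $|x|=r$, in $B_{r/2}(x)$ we have $u\ge M(2r)$ and $-\Delta_pu\ge\gamma(2r)^{-p}M(2r)^{p-1}$. Comparison with the radial solution of the corresponding Dirichlet problem gives $u(x)\ge(1+c)M(2r)$, with $c=c(N,p,\gamma)>0$. Thus $M(r)\ge(1+c)M(2r)$, and the first claim follows.

For \eqref{ext}, compare $u$ with $r^m(|x-x_0|^{-m}-R^{-m})\min_{\partial B_r(x_0)}u$ on $B_R(x_0)\setminus(\overline{B_r(x_0)}\cup\overline{B_\delta})$. This is allowed for small $\delta$ by the first claim. Then let $R\to\infty$.
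\end{proof}

The next lemma is a rigidity statement at a pole. For $V\equiv0$ it is contained in \cite[Section 2]{Y}, which builds on \cite{KV}.

\begin{lemma}\label{pole}
Let $0\le V\in C(\overline{B_1})$, and assume that $V\equiv0$ or $m<p$. Let $G\in C^1(B_1\setminus\{0\})$ solve $-\Delta_pG=VG^{p-1}$ in $B_1\setminus\{0\}$, with $\Gamma\le G\le\Gamma+C$. If $\mathcal P(G,V,r)\ge0$ for all $r\in(0,1)$, then $G\equiv\Gamma$ and $V\equiv0$.
\end{lemma}

\begin{proof}
Put $h:=G-\Gamma$. For small $r$ let $\e:=r^m$, $h_r(y):=h(ry)$ and $G_r(y):=r^mG(ry)=\Gamma(y)+\e h_r(y)$. By assumption, $\omega:=\e^2+r^p\|V\|_\infty=o(\e)$ as $r\to0$.

We have $-\Delta_pG_r=r^pV(ry)G_r^{p-1}$. By Theorem \ref{harn}, on $\{\frac12\le|y|\le2\}$ the functions $G_r$ are bounded in $C^{1,\alpha}$, and so they converge to $\Gamma$ in $C^1$. Since $\n\Gamma\ne0$, subtracting the equation of $\Gamma$ gives
$$-{\rm div}(A_r\n h_r)=r^{p-m}V(ry)G_r^{p-1},$$
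with $A_r$ uniformly elliptic and uniformly H\"older continuous. Both $h_r$ and the right-hand side are bounded, so $|\n h_r|\le C$ on $\Sph$. Writing $g:=|\n G_r|$, on $\Sph$ we obtain
$$g=m+O(\e),\qquad\partial_\nu G_r=-g+O(\e^2),\qquad G_r=1+\e h_r.$$

The flux $\Phi(r):=-\int_{\partial B_r}|\n G|^{p-2}\partial_\nu G$ equals $\int_{\Sph}g^{p-1}+O(\e^2)$. Hence $\Phi(0^+)=m^{p-1}|\Sph|$, while $\Phi(r)-\Phi(0^+)=\int_{B_r}VG^{p-1}=O(\omega)$. It follows that $\int_{\Sph}(g-m)=O(\omega)$. Using $a=m/p'$ we find
$$0\le\e\,\mathcal P(G,V,r)=\frac1{p'}\int_{\Sph}g^{p-1}(g-m-m\e h_r)+O(\omega)=-\frac{m^p}{p'}\,\e\int_{\Sph}h_r+o(\e).$$
Therefore $\int_{\Sph}h_r\to0$ as $r\to0$.

If $h\not\equiv0$, then $\delta:=\min_{\partial B_{1/2}}h>0$ by Theorem \ref{scp}. Comparing $G$ with $(1-\eta)\Gamma+\delta$ and letting $\eta\to0$, we get $h\ge\delta$ in $B_{1/2}\setminus\{0\}$, a contradiction. So $G\equiv\Gamma$, and the equation gives $V\equiv0$.
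\end{proof}

For $x\ne0$ let
$$\mu(x):=u(x)^{-1/a},\qquad U_x(\cdot):=u(x)\,U\Big(\frac{\cdot-x}{\mu(x)}\Big).$$
Thus $U_x$ is the bubble centred at $x$ with height $u(x)$. We call $x$ a \emph{peak} if $\mu(x)\le|x|/4$ and $u\le u(x)$ in $B_{\mu(x)}(x)$. For a peak we set
$$\rho(x):=\sup\{r\le|x|/4\,:\,u\le2U_x\text{ in }B_r(x)\}.$$
Choose $c_0\in(0,1]$ with $2U\ge1$ in $B_{c_0}$. Then
\begin{equation}\label{rhomu}
\rho(x)\ge c_0\mu(x).
\end{equation}
Note also that if $\rho(x)<|x|/4$, then $u=2U_x$ at some point of $\partial B_{\rho(x)}(x)$.

Peaks are found by the usual doubling argument (see \cite{PQS}).

\begin{lemma}\label{peaks}
Let $0<r_n\le|\bar x_n|/4$ and $\mu(\bar x_n)/r_n\to0$. Then, along a subsequence, there are peaks $x_n\in B_{r_n}(\bar x_n)$ with $\mu(x_n)/r_n\to0$.
\end{lemma}

\begin{proof}
Let $\xi_n$ maximize $(r_n/2-|\xi-\bar x_n|)/\mu(\xi)$ over $\xi\in\overline{B_{r_n/2}(\bar x_n)}$, and let $K_n$ be the maximum. Then $K_n\to\infty$ and $\mu(\xi_n)\le\mu(\bar x_n)$. The functions $\tilde u_n(y):=u(\xi_n+\mu(\xi_n)y)/u(\xi_n)$ satisfy $\tilde u_n(0)=1$ and $\tilde u_n\le2^a$ in $B_{K_n/2}$. They solve the critical equation with a potential that tends to zero locally uniformly.

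By Theorems \ref{harn} and \ref{liou}, a subsequence converges in $C^1_{loc}$ to $\bar\mu^{-a}U((y-\bar y)/\bar\mu)$ for some $\bar\mu,\bar y$. Let $y_n$ be a maximum point of $\tilde u_n$ on $\overline{B_{3\bar\mu}(\bar y)}$, and let $x_n:=\xi_n+\mu(\xi_n)y_n$. Then $y_n\to\bar y$ and $\mu(x_n)/\mu(\xi_n)\to\bar\mu$, so $x_n$ has the required properties for large $n$.
\end{proof}

\begin{proposition}\label{one}
Let $x_n$ be peaks, and let $0<r_n\le\rho(x_n)$ satisfy $\mu(x_n)/r_n\to0$. Then
$$\frac{r_n}{|x_n|}\to0\qquad\text{and}\qquad\frac u{U_{x_n}}(x_n+r_ny)\to1\quad\text{locally uniformly in }B_1\setminus\{0\}.$$
\end{proposition}

\begin{proof}
It suffices to argue along subsequences. Put $\mu_n:=\mu(x_n)$, $\sigma_n:=b\mu_n/r_n\to0$ and
$$v_n(y):=\mu_n^a\sigma_n^{-m}u(x_n+r_ny),\qquad W_n(y):=\mu_n^a\sigma_n^{-m}U_{x_n}(x_n+r_ny)=(\sigma_n^{p'}+|y|^{p'})^{-a}.$$
In $\overline{B_1}$ we have $v_n\le2W_n\le2\Gamma$ and
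\begin{equation}\label{vn}
-\Delta_pv_n=V_nv_n^{p-1}+b^p\sigma_n^{p'}v_n^{p^*-1}\le f_n(|y|),
\end{equation}
where
$$V_n(y):=\gamma\Big|\frac{x_n}{r_n}+y\Big|^{-p},\qquad f_n(t):=C\big(\|V_n\|_{L^\infty(B_1)}t^{p-N}+\sigma_n^{p'}t^{-N-p'}\big).$$
Since $|x_n|/r_n\ge4$, we may assume that $V_n\to V$ uniformly on $\overline{B_1}$. Here $V\equiv0$ if $r_n/|x_n|\to0$, and $\min V>0$ otherwise. By Theorem \ref{harn} we may also assume that $v_n\to G$ in $C^1_{loc}(B_1\setminus\{0\})$, where $-\Delta_pG=VG^{p-1}$. We now verify the hypotheses of Lemma \ref{pole}.

The functions $u(x_n+\mu_ny)/u(x_n)$ are bounded by $2$ on $B_{r_n/\mu_n}$, and at the origin they have value $1$ and gradient $0$. By Theorems \ref{harn} and \ref{liou} they converge locally uniformly to $U$. Hence, for each fixed $R>0$,
\begin{equation}\label{core}
v_n/\Gamma\to(1+R^{-p'})^{-a}\qquad\text{uniformly on }\partial B_{R\sigma_n}.
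\end{equation}
Applying \eqref{ext}, and letting first $n\to\infty$ and then $R\to\infty$, we get $G\ge\Gamma$.

Next, $\frac1p|y\cdot\n V_n|\le\frac13V_n$ in $B_1$. So \eqref{poho} and Fatou's lemma give
$$\mathcal P(G,V,r)\ge\frac23\int_{B_r}VG^p\ge0\qquad(0<r<1).$$
The left-hand side is finite. Therefore either $V\equiv0$ or $\Gamma^p$ is integrable near $0$, and the latter means $m<p$.

Finally, on $\{R\sigma_n\le|y|\le1\}$ consider
$$\psi_n(y):=2+\int_{|y|}^1s^{-m-1}\Big[m^{p-1}+\int_{R\sigma_n}^sf_n(t)t^{N-1}dt\Big]^{\frac1{p-1}}ds.$$
It solves $-\Delta_p\psi_n=f_n$, and $\psi_n\ge\Gamma+1$. For large $n$ we have $v_n\le\psi_n$ on both boundary spheres, by \eqref{core} and $v_n\le2\Gamma$. By \eqref{vn}, $v_n\le\psi_n$ in the annulus. The inner integral is at most $C(\|V_n\|_{L^\infty(B_1)}s^p+R^{-p'})$. Letting $n\to\infty$ and then $R\to\infty$, we obtain
$$G(y)\le\Gamma(y)+1+C\|V\|_\infty\int_{|y|}^1s^{p-m-1}ds\le\Gamma(y)+C,$$
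because $V\equiv0$ or $m<p$.

Lemma \ref{pole} now gives $V\equiv0$ and $G\equiv\Gamma$. These are the two assertions.
\end{proof}

\begin{theorem}\label{upper}
Let $\gamma>0$ and let $u$ solve \eqref{pb}. Then there is $C$ such that
$$u(x)\le C|x|^{-a}\qquad\text{and}\qquad|\n u(x)|\le C\,\frac{u(x)}{|x|}\qquad\text{for all }x\neq0.$$
\end{theorem}

\begin{proof}
The first bound gives $\gamma|x|^{-p}+u^{p^*-p}\le C|x|^{-p}$, so it implies the second by Theorem \ref{harn}. Suppose that the first bound fails. By Lemma \ref{peaks} there are peaks $x_n$ with $\mu(x_n)/|x_n|\to0$. Then $\rho(x_n)/|x_n|\to0$, since otherwise Proposition \ref{one} with $r_n=\rho(x_n)$ would be contradicted along a subsequence.

\medskip\noindent{\bf Step 1:} choice of the peaks.

Let $L_n:=(|x_n|/\rho(x_n))^{1/2}\to\infty$. Start from $x=x_n$. As long as there is a peak $\tilde x\in B_{L_n\rho(x)}(x)$ with $\rho(\tilde x)<\rho(x)/2$, replace $x$ by $\tilde x$. The total displacement is at most $2L_n\rho(x_n)=2|x_n|/L_n$. So for large $n$ we stay in a compact subset of $\R\setminus\{0\}$, on which $\rho$ is bounded below by \eqref{rhomu}, and the process stops. Call the last point again $x_n$, and put $\rho_n:=\rho(x_n)$. Then $L_n\rho_n/|x_n|\to0$, and
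\begin{equation}\label{sel}
\rho(\tilde x)\ge\rho_n/2\qquad\text{for every peak }\tilde x\in B_{L_n\rho_n}(x_n).
\end{equation}

Set $u_n(y):=\rho_n^au(x_n+\rho_ny)$ and $U_n(y):=\rho_n^aU_{x_n}(x_n+\rho_ny)$. In $B_{L_n}$ the function $u_n$ solves the critical equation with a potential that tends to zero uniformly. Moreover $u_n\le2U_n$ in $B_1$, $\n u_n(0)=0$, and $u_n(0)\ge c_0^a$ by \eqref{rhomu}. There are points $y_n\in\partial B_1$ with
\begin{equation}\label{touch}
u_n(y_n)=2U_n(y_n),
\end{equation}
and we may assume that $y_n\to\bar y$.

We record a consequence of Lemma \ref{peaks}, applied at $x_n+\rho_ny_n'$ with radius $\rho_nu_n(y_n')^{-1/(2a)}$, and of \eqref{sel}.
\begin{itemize}
\item[$(*)$] If $y'_n$ is bounded and $u_n(y_n')\to\infty$, then along a subsequence there are peaks $\tilde x_n=x_n+\rho_n\zeta_n$ with $|\zeta_n-y_n'|\to0$, $\mu(\tilde x_n)/\rho_n\to0$ and $\rho(\tilde x_n)\ge\rho_n/2$.
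\end{itemize}

\medskip\noindent{\bf Step 2:} $u_n(0)$ has no bounded subsequence.

Suppose that $u_n(0)$ is bounded. Then $u_n$ is bounded in $B_1$, so $u_n\ge c$ on $\overline{B_{1/2}}$ by Theorem \ref{harn}. By \eqref{ext}, $u_n\ge c(1+|y|)^{-m}$ in $B_{L_n}$.

If $u_n$ were not locally bounded in $\R$, then $(*)$ would give a bounded sequence $\zeta_n$ such that, on $\partial B_{1/4}(\zeta_n)$,
$$u_n(y)\le2\rho_n^aU_{\tilde x_n}(x_n+\rho_ny)\le C\big(\mu(\tilde x_n)/\rho_n\big)^{m-a}\to0.$$
This contradicts the lower bound. Hence a subsequence of $u_n$ converges in $C^1_{loc}$ to a positive entire solution with a critical point at the origin. By Theorem \ref{liou} this limit is the bubble centred at $0$ with height $\lim u_n(0)$. It is therefore also the limit of $U_n$, which contradicts \eqref{touch}.

\medskip\noindent{\bf Step 3:} conclusion.

By Step 2, $\mu(x_n)/\rho_n\to0$. By Proposition \ref{one} and \eqref{touch}, suitable constant multiples $v_n$ of $u_n$ satisfy $v_n\to\Gamma$ locally uniformly in $B_1\setminus\{0\}$, and $v_n(y_n)\to2$.

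Suppose that a subsequence of $u_n$ is bounded in a neighbourhood of $\bar y$. There $-\Delta_pv_n=c_n(y)v_n^{p-1}$ with $c_n$ bounded, so the $v_n$ are equicontinuous near $\bar y$ by Theorem \ref{harn}. This gives $2=\Gamma(\bar y)=1$, which is false.

Hence $u_n(y_n')\to\infty$ for some $y_n'\to\bar y$. Take $\tilde x_n$ from $(*)$, and apply Proposition \ref{one} to $\tilde x_n$ with radius $\rho_n/2$. We find that constant multiples of $u_n$ converge to $|y-\bar y|^{-m}$ in $B_{1/2}(\bar y)\setminus\{\bar y\}$. Then $|y|^{-m}$ and $|y-\bar y|^{-m}$ are proportional on $B_1\cap B_{1/2}(\bar y)$, which is again false.
\end{proof}

\section{Proof of the symmetry result}

We first construct the rearrangement. Fix $\lambda>0$, and for $\tau\ge0$ let
$$\pi_\tau(c):=c\quad\text{if }c\le\lambda,\qquad\pi_\tau(c):=\max\{\lambda,c-\tau\}\quad\text{if }c>\lambda.$$
The maps $\pi_\tau$ are $1$-Lipschitz and form a semigroup.

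Let $\mathcal K$ be the family of finite unions of nondegenerate compact intervals. For $K\in\mathcal K$, translate each component so that its centre $c$ follows $\pi_\tau(c)$, until two components touch. Merge the touching components and continue by the same rule. There are finitely many mergers, so this defines $K^\tau\in\mathcal K$ for all $\tau\ge0$. Clearly
\begin{equation}\label{p1}
|K^\tau|=|K|,\qquad K^\tau\subset K+[-\tau,0].
\end{equation}
Furthermore, for $r\ge0$ and $K,\tilde K\in\mathcal K$,
\begin{equation}\label{p2}
K+[-r,r]\subset\tilde K\quad\Longrightarrow\quad K^\tau+[-r,r]\subset\tilde K^\tau.
\end{equation}
Indeed, for intervals $I,J$ with centres $c_I,c_J$, the inclusion $I+[-r,r]\subset J$ means $|c_I-c_J|\le\frac12(|J|-|I|)-r$. This inequality is preserved by $\pi_\tau$. So the inclusion in \eqref{p2} persists up to and including the next merger in either set, and we conclude by induction.

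For a bounded open set $O\subset\mathbb R$ define
$$O^\tau:=\bigcup\{K^\tau:K\in\mathcal K,\ K\subset O\}.$$
This set is open by \eqref{p2}. Exhausting $O$ by an increasing sequence in $\mathcal K$, we see that \eqref{p1} and \eqref{p2} hold for bounded open sets. If $O$ is a finite union of intervals with disjoint closures and $\tau$ is small, then $O^\tau$ is obtained by translating by $-\tau$ exactly those intervals whose centre exceeds $\lambda$.

Write $x=(x_1,x')$. For $0\le v\in C_c(\R)$ define
$$v^\tau(x_1,x'):=\sup\big\{t>0:x_1\in\{v(\cdot,x')>t\}^\tau\big\},\qquad\sup\emptyset:=0.$$
A compact subset of $\{v(\cdot,x')>t\}$ lies in $\{v(\cdot,x')>t'\}$ for some $t'>t$. Hence $\{v^\tau(\cdot,x')>t\}=\{v(\cdot,x')>t\}^\tau$ for all $t>0$.

The following inequality is of the kind proved for smoothing rearrangements in \cite{BGGK}. We give a direct proof.

\begin{lemma}\label{PS}
If $v\ge0$ is Lipschitz with compact support, then so is $v^\tau$, and $\int_{\R}|\n v^\tau|^p\le\int_{\R}|\n v|^p$.
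\end{lemma}

\begin{proof}
Let $0\le\tilde v\in C_c(\R)$ and $r,\delta\ge0$, and suppose that $v(x)\le\tilde v(y)+\delta$ whenever $|x-y|\le r$. We claim that the same holds for $v^\tau$ and $\tilde v^\tau$. Indeed, if $|x-y|\le r$, $\varrho:=|x_1-y_1|$ and $t>\delta$, then
$$\{v(\cdot,x')>t\}+[-\varrho,\varrho]\subset\{\tilde v(\cdot,y')>t-\delta\}.$$
By \eqref{p2}, $v^\tau(x)>t$ implies $\tilde v^\tau(y)>t-\delta$, which proves the claim.

Taking $\tilde v=v$ and $\delta=r\,{\rm Lip}(v)$ shows that $v^\tau$ is Lipschitz. Its support is compact by \eqref{p1}. Taking $\delta=0$ and $\tilde v=v_r$, where $v_r(y):=\max_{\overline{B_r(y)}}v$, shows that $(v^\tau)_r\le(v_r)^\tau$.

For bounded open sets $A,B\subset\mathbb R$ we have $|A^\tau\setminus B^\tau|\le|A^\tau|-|(A\cap B)^\tau|=|A\setminus B|$. We apply this on each line $x'={\rm const}$ in the formula
$$\big((\tilde v-v)^+\big)^p=p(p-1)\iint_{0<t<t'}(t'-t)^{p-2}\,\mathbf 1_{\{\tilde v>t'\}\setminus\{v>t\}}\,dt\,dt',$$
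and obtain
$$\int_{\R}\big((v^\tau)_r-v^\tau\big)^p\le\int_{\R}\big((v_r)^\tau-v^\tau\big)^p\le\int_{\R}(v_r-v)^p.$$
For a Lipschitz function $v$, the quotient $(v_r-v)/r$ is bounded and tends to $|\n v|$ almost everywhere. Dividing by $r^p$ and letting $r\to0$ completes the proof.
\end{proof}

\begin{proposition}\label{sym}
Let $f(r,t)$ be positive and continuous on $(0,\infty)^2$, and strictly decreasing in $r$. Let $0<u\in C^1(\R\setminus\{0\})$ solve $-\Delta_pu=f(|x|,u)$ in $\R\setminus\{0\}$. Assume that $u(x)\to\infty$ as $x\to0$ and that, for some $\beta>\max\{0,\frac{N-1-p}p\}$,
$$u\le C|x|^{-\beta},\qquad|\n u|\le Cu/|x|\qquad\text{for }|x|\ge1.$$
Then $u$ is radial and $u'(r)<0$ for all $r>0$.
\end{proposition}

\begin{proof}
Fix $\lambda>0$ and $M>\sup_{|x|\ge\lambda}u$. For small $\e>0$ choose $\zeta\in C^1(\mathbb R;[0,1])$ which is positive exactly on $(\e,M+1)$, equals $1$ on $[2\e,M]$, and satisfies $|\zeta'|\le2/\e$ on $[\e,2\e]$. Put
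$$\Theta(t):=\int_0^t\zeta^{\frac1{p-1}},\qquad v:=\Theta(u).$$
Then $v$ is constant near the origin, and $v\in C^1_c(\R)$. Since $|\n v|^{p-2}\n v=\zeta(u)|\n u|^{p-2}\n u$, we have
$$-\Delta_pv=h:=\zeta(u)f(|x|,u)-\zeta'(u)|\n u|^p\quad\text{weakly in }\R,\qquad h\in C_c(\R).$$
By Lemma \ref{PS} and convexity,
\begin{equation}\label{var}
\int_{\R}h\,(v^\tau-v)=\int_{\R}|\n v|^{p-2}\n v\cdot\n(v^\tau-v)\le\frac1p\int_{\R}\big(|\n v^\tau|^p-|\n v|^p\big)\le0.
\end{equation}

Let $O(x',t):=\{u(\cdot,x')>t\}$. By Sard's theorem in one variable, for almost every $(x',t)$ this set is a finite union of $n(x',t)$ bounded intervals with disjoint closures. By the area formula, $\iint2n(x',t)\,\Theta'(t)\,dt\,dx'=\int|\partial_1v|<\infty$. The layer cake formula gives
$$\int_{\R}h\,(v^\tau-v)=\iint\Theta'(t)\Big(\int_{O(x',t)^\tau}h(\cdot,x')-\int_{O(x',t)}h(\cdot,x')\Big)dt\,dx'.$$
By \eqref{p1}, the expression in parentheses is at most $2\tau\,n(x',t)\|h\|_\infty$ in modulus. We may therefore divide \eqref{var} by $\tau$ and let $\tau\to0$, using dominated convergence. This gives
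$$\iint\Theta'(t)\sum\big[h(\xi^-,x')-h(\xi^+,x')\big]\,dt\,dx'\le0,$$
where the sum runs over the components $(\xi^-,\xi^+)$ of $O(x',t)$ with $\frac12(\xi^-+\xi^+)>\lambda$. The sum is empty for $t\ge M$, since then $\{u>t\}\subset B_\lambda$.

For these components $|\xi^-|<|\xi^+|$, and $u=t$ at both endpoints. Hence all the terms of
$$D(x',t):=\sum\big[f(|(\xi^-,x')|,t)-f(|(\xi^+,x')|,t)\big]$$
are strictly positive. We move the terms containing $\zeta'$ to the right-hand side and use the area formula again. For small $\e$ we have $\{\e<u<2\e\}\subset\{1\le|x|\le C\e^{-1/\beta}\}$, and so
$$\iint_{t>2\e}D\,dt\,dx'\le\frac2\e\int_{\{\e<u<2\e\}}|\n u|^p|\partial_1u|\le C\e^p\int_1^{C\e^{-1/\beta}}r^{N-p-2}\,dr.$$
The right-hand side tends to $0$ with $\e$, because $p\beta>N-1-p$. Thus, for almost every $(x',t)$, no component of $O(x',t)$ has centre larger than $\lambda$.

Now let $\lambda\to0$ along a sequence, and repeat the argument for $u(-x_1,x')$. We find that almost every $O(x',t)$ is empty or is an interval centred at $0$. By continuity, $u$ is even in $x_1$ and nonincreasing in $|x_1|$. The direction $e_1$ is arbitrary, so $u$ is radial and $u'\le0$. Finally, $r^{N-1}|u'|^{p-2}u'$ is strictly decreasing because $f>0$, and therefore $u'<0$.
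\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{lower} and Theorem \ref{upper}, Proposition \ref{sym} applies with $f(r,t)=\gamma r^{-p}t^{p-1}+t^{p^*-1}$ and $\beta=a$. Hence $u$ is radial and $u'<0$.

It remains to list the orbits of \eqref{ham} that stay in $\{w>0,\,z>0\}$, where the system is smooth. For $\gamma<\gamma_p$ this is done in \cite{AFP,Le}; we include the short argument. Let $E$ be the value of $H$ on the orbit. If $E<0$, then $\gamma<\gamma_p$, and we are in case (ii) or (iii) according as $E=E_0$ or $E_0<E<0$.

Let $E\ge0$. The orbit is bounded. The derivative $\dot w$ can vanish only when $w$ is the unique positive root $w_+$ of $\Psi=E$. At such a time $\dot z=\Psi'(w_+)>0$, so $w$ has a strict maximum. Hence $\dot w$ vanishes at most once, and $w$ has limits as $t\to\pm\infty$. Each value of $w$ corresponds to at most two values of $z$ on $\{H=E\}$, so the orbit converges at both ends to an equilibrium. The only equilibrium with $H\ge0$ is $(0,0)$. Thus $E=0$, which forces $\gamma<\gamma_p$. Moreover $w$ attains the value $w_+$, and this determines the orbit up to a translation of $t$.

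Finally, $\int_{B_1}|\n u|^p=|\Sph|\int_{-\infty}^0y^p\,dt$, which is infinite in cases (ii) and (iii). So $u_0$ corresponds to $E=0$, and this level is case (i). The last assertion of the theorem follows too.
\end{proof}

\begin{remark}\label{HS}\rm
Let $\gamma>0$, $0\le s<p$ and $p-1<q\le\frac{p(N-s)}{N-p}-1$. Then every positive $C^1$ solution of
$$-\Delta_pu=\gamma|x|^{-p}u^{p-1}+|x|^{-s}u^q\qquad\text{in }\R\setminus\{0\}$$
is radial and strictly decreasing. By Theorem \ref{main} we may assume $q<p^*-1$. Let $\beta:=\frac{p-s}{q-p+1}\ge a$. The equation is invariant under $u\mapsto R^\beta u(R\,\cdot)$. If $|x|^\beta u$ were unbounded, we would therefore have solutions blowing up at points of $\Sph$. The point selection of Lemma \ref{peaks}, with $\mu=u^{-(q-p+1)/p}$, would then produce a positive solution of $-\Delta_pv=cv^q$ in $\R$ with $c>0$. No such solution exists for $p-1<q<p^*-1$, by Serrin and Zou \cite{SZ}. Hence $u\le C|x|^{-\beta}$, and Theorem \ref{harn} gives the gradient bound. Lemma \ref{lower} holds with the same proof, so Proposition \ref{sym} applies.
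\end{remark}

\section{Proof of the symmetry breaking result}

In this section $\gamma<0$. A positive function $u(x)=|x|^{-a}w(t,\theta)$, with $t=\log|x|$ and $\theta=x/|x|$, solves \eqref{pb} if and only if $w$ solves the Euler--Lagrange equation on $\mathbb R\times\Sph$ of
$$L(w,w_t,\n_\theta w):=\frac1p\big((w_t-aw)^2+|\n_\theta w|^2\big)^{p/2}-F(w).$$
We distinguish two cases according to the sign of
$$\Lambda_0:=p-1+p\gamma a^{1-p}.$$
For $p=2$ the condition $\Lambda_0<0$ is the condition $\gamma<-\frac{N-2}4$ of \cite{JLX}.

\begin{proof}[Proof of Theorem \ref{break} when $\Lambda_0<0$]
The embedding $W^{1,p}(\Sph)\subset L^{p^*}(\Sph)$ is compact, since the sphere has dimension $N-1$. Hence
$$\int_{\Sph}\big(a^2W^2+|\n W|^2\big)^{p/2}-\gamma|W|^p$$
has a nonnegative minimizer under the constraint $\|W\|_{p^*}=1$. A multiple $W$ of this minimizer is a $t$-independent solution of the Euler--Lagrange equation. By the regularity recalled in the introduction and Theorem \ref{harn}, $W$ is continuous and positive.

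If $W$ were constant, then $W=w_0$, and the second variation of $\int_{\Sph}L$ at $w_0$ would be nonnegative on functions of mean zero. In the direction $\theta_1$, however, it equals
$$\Big[(aw_0)^{p-2}\big((p-1)a^2+N-1\big)-F''(w_0)\Big]\int_{\Sph}\theta_1^2=(aw_0)^{p-2}\Lambda_0\int_{\Sph}\theta_1^2<0.$$
So $u=|x|^{-a}W(x/|x|)$ is nonradial.
\end{proof}

For the other case we study the linearization at the periodic orbits of \eqref{ham}. Let
$$E_1:=\min_{w>0}F=F(w_1)\in(E_0,0).$$
Since $H\ge E_1$ when $z\le0$, the orbits with $E_0\le E<E_1$ satisfy $y>0$. Along such an orbit, with $T=T(E)$, the second variation on spherical harmonics of degree $\ell$ is
$$Q_\ell(\phi):=\int_0^T(p-1)y^{p-2}|\dot\phi-a\phi|^2+\big(\ell(\ell+N-2)y^{p-2}-F''(w)\big)|\phi|^2\,dt.$$
The associated Sturm--Liouville operator is
$$\mathcal L_\ell\phi:=-(\partial_t+a)\big[(p-1)y^{p-2}(\dot\phi-a\phi)\big]+\big(\ell(\ell+N-2)y^{p-2}-F''(w)\big)\phi.$$

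\begin{lemma}\label{bloch}
Let $\gamma<0$ and $\Lambda_0\ge0$. There are $E\in(E_0,E_1)$ and $k_0\in(0,\pi)$ such that:
\begin{itemize}
\item[(i)] $\mathcal L_1\phi=0$ has a nonzero complex solution with $\phi(t+T)=e^{ik_0}\phi(t)$;
\item[(ii)] $Q_\ell(\phi)>0$ for all $\ell\ge2$ and all $\phi\ne0$ with $|\phi(T)|=|\phi(0)|$.
\end{itemize}
\end{lemma}

\begin{proof}
For $E_0\le E<E_1$ and $0\le k\le\pi$ let
$$\Lambda(E,k):=\min\Big\{Q_1(\phi):\ \int_0^Ty^{p-2}|\phi|^2=1,\ \phi(T)=e^{ik}\phi(0)\Big\}.$$
This is a continuous function of $(E,k)$. We have $Q_1(\phi)\ge Q_1(|\phi|)$. Moreover $\Lambda(E,\pi)>\Lambda(E,0)$. Indeed, a real antiperiodic minimizer vanishes somewhere, so its modulus cannot be a periodic minimizer.

Let $\phi_*:=e^{-t}y$. From \eqref{ham} we get $(p-1)y^{p-2}(\dot\phi_*-a\phi_*)=e^{-t}\big(F'(w)-(N-1)z\big)$, and hence
$$\mathcal L_1\phi_*=e^{-t}\big((N-a)F'(w)-awF''(w)\big)=p\gamma e^{-t}w^{p-1}.$$
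For a real $T$-periodic function $g$, write $yg=(e^tg)\phi_*$ and integrate by parts. This gives
\begin{equation}\label{gs}
Q_1(yg)=\int_0^T(p-1)y^p(g+\dot g)^2+p\gamma\,w^{p-1}y\,g^2\,dt.
\end{equation}
At $E=E_0$ we have $w=w_0$ and $y=aw_0$, so $\Lambda(E_0,0)=\Lambda_0\ge0$.

Now consider the orbit with $(w,z)(0)=(w_1,\delta)$, for small $\delta>0$. Since $H_z(w_1,0)<0$, its energy $E_2$ is less than $E_1$, and $E_2\to E_1$ as $\delta\to0$. Uniformly in $\delta$, the quantities $T$ and $w$ lie between positive constants and $|\dot z|\le C$. In particular $y^p=z^{p'}\le C\delta^{p'}$ on $[T-\delta,T]$, and $\int_0^Ty=a\int_0^Tw\ge c$. Take $g=e^{-t}$ on $[0,T-\delta]$, and $g$ affine on $[T-\delta,T]$ with $g(T)=1$. Since $\gamma<0$, \eqref{gs} gives
$$Q_1(yg)\le C\delta^{p'-1}-c.$$
We fix $\delta$ so small that this is negative. Then $\Lambda(E_2,0)<0$.

Let $E_*$ be the largest zero of $\Lambda(\cdot,0)$ in $[E_0,E_2)$. For $E$ slightly larger than $E_*$ we have
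$$-1<\Lambda(E,0)<0<\Lambda(E,\pi).$$
Choose $k_0\in(0,\pi)$ with $\Lambda(E,k_0)=0$. A corresponding minimizer gives (i). For $\ell\ge2$ we have $\ell(\ell+N-2)\ge(N-1)+(N+1)$. Hence $Q_\ell(\phi)\ge(\Lambda(E,0)+N+1)\int_0^Ty^{p-2}|\phi|^2$, which gives (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{break} when $\Lambda_0\ge0$]
We use a Lyapunov--Schmidt reduction in the manner of \cite{CR}. Fix $E$, $k_0$ and $\phi$ as in Lemma \ref{bloch}. Let $\bar w$ be the corresponding periodic solution, and put $T_0:=T(E)$ and $W_0(s):=\bar w(T_0s)$. Since $e^{ik_0}\ne e^{-ik_0}$, the solutions $\phi$ and $\bar\phi$ are linearly independent. So $\phi$ is unique up to a factor, and the Wronskian
\begin{equation}\label{wr}
y^{p-2}\,{\rm Im}(\bar\phi\dot\phi)\quad\text{is a nonzero constant.}
\end{equation}

\medskip\noindent{\bf Step 1:} the functional setting.

Let $R_\varphi$ be the rotation by the angle $\varphi$ in the $(\theta_1,\theta_2)$-plane, and let $\partial_\varphi$ be its generator. We look for solutions of the form
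$$w(t,\theta)=W\big(t/T,\,R_{kt/T}\,\theta\big).$$
Here $W(s,\theta)$ is defined on $\mathcal M:=(\mathbb R/\mathbb Z)\times\Sph$, and is invariant under $O(N-2)$ acting on $(\theta_3,\dots,\theta_N)$. All function spaces below consist of such invariant functions. Define
$$\mathcal A_k(W,T):=T\int_{\mathcal M}\Big[L\big(W,\,T^{-1}(W_s+kW_\varphi),\,\n_\theta W\big)+E\Big].$$
Let $\mathcal F_k(W,T)$ be the gradient of $\mathcal A_k$ for the scalar product $\langle\cdot,\cdot\rangle$ of $L^2(\mathcal M)\times\mathbb R$. We identify a function $\psi$ with the pair $(\psi,0)$.

The first component of $\mathcal F_k$ vanishes exactly when $w$ solves the Euler--Lagrange equation. When $W=W(s)$, the second component is $\int_{\mathcal M}(E-H)$. Hence $\mathcal F_k(W_0,T_0)=0$ for every $k$.

Since $y>0$, the map $(W,T,k)\mapsto\mathcal F_k(W,T)$ is smooth from a neighbourhood of $(W_0,T_0,k_0)$ in $C^{2,1/2}(\mathcal M)\times\mathbb R^2$ to $C^{0,1/2}(\mathcal M)\times\mathbb R$. The derivative $\mathcal J_k:=D\mathcal F_k(W_0,T_0)$ is symmetric, and is an elliptic operator up to terms of finite rank. So its kernel is finite dimensional, and its range is the orthogonal complement of its kernel.

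\medskip\noindent{\bf Step 2:} the kernel of $\mathcal J_{k_0}$.

We expand in spherical harmonics $Y$ of degree $\ell$ with $\partial_\varphi Y=ijY$, $j\in\mathbb Z$. The variable $T$ interacts only with $\ell=0$. For $\ell\ge1$, the function $\chi(s)Y(\theta)$ is in the complexified kernel if and only if $e^{ijk_0t/T_0}\chi(t/T_0)$ is annihilated by $\mathcal L_\ell$.

Lemma \ref{bloch}(ii) excludes $\ell\ge2$. The invariant harmonics of degree $1$ are spanned by $\theta_1\pm i\theta_2$. They contribute the span of the real functions $\psi_1,\psi_2$ defined by
$$\psi_1+i\psi_2:=e^{-ik_0s}\phi(T_0s)\,(\theta_1+i\theta_2).$$
Note that $\partial_\varphi\psi_2=\psi_1$.

For $\ell=0$, let $(\chi,\kappa)$ be in the kernel. The corresponding first variation of $W(t/T)$ is $\chi(t/T_0)-\kappa t\dot{\bar w}(t)/T_0$, and it solves the linearization of \eqref{ham}. The first variation of $H$ along it is constant in $t$, and it is zero because the second component of $\mathcal J_{k_0}(\chi,\kappa)$ vanishes. Since $\n H\ne0$ on the orbit, the solutions with this property form a one-dimensional space, spanned by $\dot{\bar w}$. Thus $\chi(t/T_0)=(c+\kappa t/T_0)\dot{\bar w}(t)$ for some $c\in\mathbb R$, and periodicity forces $\kappa=0$.

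The kernel is therefore spanned by the orthogonal functions $\psi_0:=W_0'$, $\psi_1$ and $\psi_2$.

\medskip\noindent{\bf Step 3:} bifurcation.

By the implicit function theorem, for $(\xi,k)$ near $(0,k_0)$ there is a unique small $Z(\xi,k)$, orthogonal to the kernel and smooth in $(\xi,k)$, such that
$$(W,T):=(W_0+\xi\psi_1,T_0)+Z(\xi,k)\qquad\text{satisfies}\qquad\mathcal F_k(W,T)=\sum_{i=0}^2\alpha_i(\xi,k)\psi_i$$
for some real numbers $\alpha_i(\xi,k)$. We have $Z(0,k)=0$, $\alpha_i(0,k)=0$ and $Z_\xi(0,k_0)=0$. Write $\alpha_1=\xi\,\tilde\alpha(\xi,k)$. Then
$$\|\psi_1\|^2\,\tilde\alpha(0,k)=\langle\mathcal J_k\psi_1,\psi_1\rangle+\langle Z_\xi(0,k),\mathcal J_k\psi_1\rangle=\langle\mathcal J_k\psi_1,\psi_1\rangle+O(|k-k_0|^2).$$
The number $\langle\mathcal J_k\psi_1,\psi_1\rangle$ is a fixed positive multiple of $Q_1(e^{i(k-k_0)t/T_0}\phi)$. This quantity vanishes at $k=k_0$, where its derivative in $k$ is
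$$\frac{2(p-1)}{T_0}\int_0^{T_0}y^{p-2}\,{\rm Im}(\bar\phi\dot\phi)\,dt\ne0,$$
by \eqref{wr}. Hence, for each small $\xi\neq0$, there is $k$ near $k_0$ with $\alpha_1(\xi,k)=0$.

The functional $\mathcal A_k$ is invariant under the rotations $R_\varphi$ and under translations in $s$. So $\mathcal F_k(W,T)$ is orthogonal to $W_\varphi$ and to $W_s$. The first relation gives
$$0=\alpha_0\langle\psi_0,W_\varphi\rangle+\alpha_2\langle\psi_2,W_\varphi\rangle=-\alpha_2\langle\psi_1,W\rangle=-\alpha_2\,\xi\,\|\psi_1\|^2,$$
so $\alpha_2=0$. The second then reads $\alpha_0\langle\psi_0,W_s\rangle=0$. Since $W_s$ is close to $\psi_0$, we get $\alpha_0=0$.

Thus $\mathcal F_k(W,T)=0$. The function $W$ is positive, being close to $W_0$, and it depends on $\theta$ because $\langle W,\psi_1\rangle\ne0$. The function $u=|x|^{-a}w(\log|x|,x/|x|)$ is the required solution.
\end{proof}

\end{document}
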